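\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
\Large Two rows of the Bergman shift, and the\\ Khavinson--Shapiro conjecture for domains of revolution
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that a Jordan domain is an ellipse as soon as the first two rows of the Hessenberg matrix of its Bergman polynomials have finitely many non-zero entries. One row is not enough. The same argument shows that three data of degree at most three suffice in the planar Khavinson--Shapiro conjecture. In every dimension, we prove the polynomial form of this conjecture for domains of revolution, and more generally for domains invariant under a group of rotations with orbits of codimension two. We assume no regularity of the boundary and no bound on the degrees of the solutions. The proofs use the branches at infinity of the Schwarz function, and the Grunsky coefficients of a formal series linearizing them.
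\end{abstract}

\section{Introduction and main results}

Consider a bounded simply connected domain $G\subset\mathbb C$ with boundary $\Gamma$. Its Bergman polynomials $p_0,p_1,\dots$ are obtained by orthonormalizing $1,z,z^2,\dots$ for the inner product
$$
\langle f,h\rangle=\int_G f(z)\overline{h(z)}\,dA(z),
$$
where $dA$ is area measure. Multiplication by $z$, the Bergman shift, is represented by an upper Hessenberg matrix $H$:
$$
zp_n(z)=\sum_{j=0}^{n+1}H_{j,n}\,p_j(z),\qquad H_{j,n}=\langle zp_n,p_j\rangle .
$$
If $G$ is an ellipse (we use this word for the interior, and include disks), then $H$ is tridiagonal. It is natural to ask whether any other domain has a finite recurrence.

Putinar and Stylianopoulos \cite{PS} excluded three-term recurrences for other domains with sufficiently regular boundary. Khavinson and Stylianopoulos \cite{KSt} excluded recurrences of any fixed length when $\Gamma$ is smooth. Their proof uses ratio asymptotics, that is, the limits of $H$ along its diagonals. Beckermann and Stylianopoulos \cite[Theorem~1.2]{BS} estimated these diagonals for quasiconformal $\Gamma$ by means of the Grunsky matrix. Limits along diagonals say nothing about a fixed row, however. Our first result shows that two rows already decide the question.

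\begin{theorem}\label{thm1}
Let $G$ be a bounded simply connected domain such that the polynomials are dense in the Bergman space $L^2_a(G)$. The following are equivalent.
\begin{itemize}
\item[(a)] $G$ is an ellipse.
\item[(b)] $H$ is tridiagonal.
\item[(c)] $H_{0,n}=H_{1,n}=0$ for all large $n$, that is,
$$
\int_G z\,p_n(z)\,dA(z)=\int_G|z|^2p_n(z)\,dA(z)=0\quad\text{for all large }n.
$$
\end{itemize}
\end{theorem}

The density hypothesis holds for every Jordan domain, and for every Carath\'eodory domain \cite[Chapter~I]{Ga}. The first row alone does not suffice, see \S\ref{example}.

Finite recurrences are tied to the Dirichlet problem \cite{PS}. On an ellipsoid $D\subset\mathbb R^d$,
\begin{equation}\label{KS}
\text{every polynomial agrees on $\partial D$ with a harmonic polynomial.}
\end{equation}
The conjecture of Khavinson and Shapiro \cite{KS}, in its polynomial form, says that no other bounded domain has this property; see \cite{KL} for a survey. After partial results, among them \cite{CS,HS,Lu,Ti}, the planar case was recently proved by Shao and Zhan \cite{SZ}. Their theorem assumes \eqref{KS} for data of every degree, which corresponds to all rows of $H$ being finite. We deduce Theorem~\ref{thm1} from the following statement.

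\begin{theorem}\label{thm2}
Let $G\subset\mathbb C$ be any bounded domain. Suppose that, for $k=1,2$, there is a function $h_k$, continuous on $\overline G$, harmonic in $G$ and equal to $z^k\bar z$ on $\partial G$, such that $\partial h_k/\partial z$ is a polynomial. Then $G$ is an ellipse.

In particular, $G$ is an ellipse if the three polynomials
$$
x^2+y^2,\qquad x(x^2+y^2),\qquad y(x^2+y^2)
$$
agree on $\partial G$ with harmonic polynomials.
\end{theorem}

Data of degree at most two do not suffice, again by \S\ref{example}.

For $d\ge3$, Render \cite{Re1,Re2} proved the conjecture under algebraic conditions on the boundary, for instance when the leading form of its equation has a non-constant non-negative factor. Lundberg and Render \cite{LR} proved it when the degree of the solution exceeds that of the data by at most a constant. Our third result replaces such conditions by a symmetry of the domain.

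\begin{theorem}\label{thm3}
Let $d\ge3$, and let $K\subset SO(d)$ be a compact connected group whose principal orbits have codimension two in $\mathbb R^d$. Let $D\subset\mathbb R^d$ be a bounded $K$-invariant domain. If every $K$-invariant polynomial agrees on $\partial D$ with a harmonic polynomial, then $D$ is an ellipsoid.

In particular, a bounded domain of revolution with property \eqref{KS} is an ellipsoid.
\end{theorem}

Domains of revolution correspond to $K=SO(d-1)$; they need not meet their axis. Other cases are $K=SO(p)\times SO(d-p)$, which covers the Reinhardt domains of $\mathbb C^2=\mathbb R^4$, and $SO(3)$ acting on traceless symmetric matrices. The planar conjecture is the analogous statement for $d=2$, with $K$ trivial. We do not settle the conjecture in $d\geq 3$ without symmetry.

The difficulty is that a harmonic polynomial of high degree may reduce to a polynomial of low degree on an algebraic hypersurface. For domains of revolution in $\mathbb R^3$, such cancellation is governed by common zeros of Legendre polynomials, the subject of a conjecture of Stieltjes (see \cite{BR}). In $\mathbb R^4$ one meets Chebyshev polynomials, which have many common zeros. We bound the number of terms that can cancel without knowing where these zeros lie.

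Here is the plan of the paper. In \S2 we introduce the branches at infinity of an algebraic boundary and prove the lemma behind Theorems~\ref{thm1} and~\ref{thm2}. In \S3 we use Grunsky coefficients to find a non-trivial composition of branches that is tangent to the identity. In \S4 we turn such a composition into a degree bound. The three theorems are proved in \S5.

\section{Algebraic boundaries and their branches at infinity}

We first record that confocal hyperbolas cannot enclose a region. For $b\in\mathbb R$ and $|\omega|=1$ put
$$
Q_{b,\omega}(\zeta,\xi)=(\zeta-\omega\xi)(\zeta-\bar\omega\xi)-b\,|1-\omega^2|^2,
\qquad J(\tau)=\tau+\frac b\tau .
$$
A direct computation gives
\begin{equation}\label{jouk}
Q_{b,\omega}(J(\tau),\xi)=\bigl(\xi-J(\omega\tau)\bigr)\bigl(\xi-J(\bar\omega\tau)\bigr).
\end{equation}
For $b>0$ and $\omega\ne\pm1$, the curves $Q_{b,\omega}(\zeta,\bar\zeta)=0$ are the hyperbolas with foci $\pm2\sqrt b$. For $b=0$ they consist of lines through the origin, and every such line occurs.

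\begin{lemma}\label{confocal}
For fixed $b$, the union of a finite set and finitely many curves $Q_{b,\omega}(\zeta,\bar\zeta)=0$ does not contain the boundary of a non-empty bounded open set.
\end{lemma}

\begin{proof}
The map $J$ is a bijection from $|\tau|^2>|b|$ onto the complement of a segment or a point, and $\overline{J(\tau)}=J(\bar\tau)$. If $|\tau|^2>|b|$ and $J(\tau)$ lies on one of the curves, then $\bar\tau=\omega^{\pm1}\tau$ by \eqref{jouk}. So $\arg\tau$ takes only finitely many values on the union. Every non-empty open set contains a point $J(\tau_0)$, $|\tau_0|^2>|b|$, for which $\arg\tau_0$ is none of these values. The path $J(s\tau_0)$, $s\ge1$, joins this point to infinity and avoids the union.
\end{proof}

By a \emph{germ} we mean a series $S(z)=cz+s_0+s_1z^{-1}+\cdots$, convergent near infinity, with $c\ne0$. The germs form a group under composition, and the \emph{multiplier} $c$ is a homomorphism on it.

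Let now $G\subset\mathbb C$ be a non-empty bounded open set with boundary $\Gamma$, and put $\widehat\Gamma=\{(z,\bar z):z\in\Gamma\}$. We call $U\in\mathbb C[z,w]$ \emph{admissible} for $G$ if it vanishes on $\widehat\Gamma$ and its leading form is, up to a non-zero constant, a product of distinct factors $w-cz$ with $|c|=1$.

Given such a $U$, let $P$ be the product of those irreducible factors of $U$ that vanish at infinitely many points of $\widehat\Gamma$, normalized to be monic in $w$. Put
$$
X=\{P=0\}\subset\mathbb C^2,\qquad m=\deg P .
$$
All but finitely many points of $\widehat\Gamma$ lie on $X$, and every polynomial vanishing on $\widehat\Gamma$ vanishes on $X$. Each irreducible component of $X$ is invariant under
$$
\rho(z,w)=(\bar w,\bar z),
$$
because it contains infinitely many fixed points of $\rho$. By the implicit function theorem, for large $z$,
\begin{equation}\label{branches}
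P(z,w)=\prod_{i=1}^m\bigl(w-S_i(z)\bigr),
\end{equation}
where the $S_i$ are germs with distinct unimodular multipliers $c_i$. We call them the \emph{branches} of $X$; they are the branches at infinity of the Schwarz functions of the arcs of $\Gamma$. We always have
\begin{equation}\label{m3}
m\ge3 .
\end{equation}
Indeed, otherwise $P(z,\bar z)=0$ is a line, a pair of intersecting lines or a hyperbola, contrary to Lemma~\ref{confocal}.

As in \cite{HS,Lu,SZ}, we read a solution of the Dirichlet problem as an identity on $X$ with separated variables. Hansen and Shapiro \cite{HS} and Lundberg \cite{Lu} obstruct such identities by closed ``lightning bolts'', which are chains of points of $X$ sharing their first and second coordinates alternately. The next lemma uses hexagonal chains that close only to leading order.

\begin{lemma}\label{three}
Let $S_1,S_2,S_3$ be germs with distinct unimodular multipliers $c_1,c_2,c_3$. There are no polynomials $f_1,f_2$ and functions $v_1,v_2$, meromorphic at infinity, such that
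\begin{equation}\label{sep}
z^kS_i(z)=f_k(z)+v_k(S_i(z)),\qquad k=1,2,\quad i=1,2,3 .
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{sep}. The germs $\gamma=S_2^{-1}\circ S_1$ and $\eta=S_3^{-1}\circ S_1$ have multipliers $\lambda=c_1/c_2$ and $\mu=c_1/c_3$. Evaluate \eqref{sep} at $\gamma(z)$ for $i=2$ and at $z$ for $i=1$, and subtract. This gives
\begin{equation}\label{cocycle}
f_k(\gamma(z))-f_k(z)=(\gamma(z)^k-z^k)S_1(z)=c_1(\lambda^k-1)z^{k+1}+\mathcal O(z^k).
\end{equation}
The same holds with $\eta,\mu$ in place of $\gamma,\lambda$. In particular $f_1$ is not constant, and we may define
$$
\kappa=\lim_{z\to\infty}\frac{f_2'(z)}{zf_1'(z)}\in\mathbb C\cup\{\infty\}.
$$
If $\chi_1\neq\chi_2$ are germs with the same multiplier $c$, then dividing numerator and denominator by $\chi_1-\chi_2$ shows that
\begin{equation}\label{ratio}
\lim_{z\to\infty}\frac{f_2(\chi_1(z))-f_2(\chi_2(z))}{cz\,\bigl(f_1(\chi_1(z))-f_1(\chi_2(z))\bigr)}=\kappa .
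\end{equation}

By \eqref{cocycle}, the function $f_k\circ\gamma\circ\eta-f_k\circ\eta\circ\gamma$ equals $c_1E_kz^{k+1}+\mathcal O(z^k)$, where
$$
E_k=(\lambda^k-1)(\mu^{k+1}-1)-(\mu^k-1)(\lambda^{k+1}-1).
$$
Here
$$
E_1=(\lambda-1)(\mu-1)(\mu-\lambda)\ne0,\qquad E_2=(\lambda\mu+\lambda+\mu)E_1 .
$$
Hence $\gamma\circ\eta\ne\eta\circ\gamma$, and \eqref{ratio} yields
$$
\kappa=\frac{\lambda\mu+\lambda+\mu}{\lambda\mu}=\frac{c_1+c_2+c_3}{c_1}.
$$
But $\kappa$ does not depend on the numbering of the germs. Therefore $c_1+c_2+c_3=0$ and $\kappa=0$. As the $c_i$ are unimodular, $\lambda$ is a primitive cube root of unity.

Now let $\chi=\gamma\circ\gamma\circ\gamma$, which has multiplier $1$. Add \eqref{cocycle} at the points $z$, $\gamma(z)$ and $\gamma(\gamma(z))$. Since $1+\lambda^2+\lambda^4=0$ and $\lambda^3=1$, we find
$$
f_1\circ\chi-f_1=\mathcal O(z),\qquad f_2\circ\chi-f_2=3c_1(\lambda^2-1)z^3+\mathcal O(z^2).
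$$
So $\chi$ is not the identity, and \eqref{ratio} gives $\kappa=\infty$, a contradiction.
\end{proof}

\subsection{An example}\label{example}

Let $G$ be the triangle whose vertices are the cube roots of unity. With $\omega=e^{2\pi i/3}$,
$$
\prod_{j=0}^2\bigl(1+\omega^jz+\bar\omega^j\bar z\bigr)=1+z^3+\bar z^3-3|z|^2 ,
$$
and this vanishes on $\Gamma$. Thus $|z|^2$, and with it every polynomial of degree at most two, agrees on $\Gamma$ with a harmonic polynomial. By \eqref{proj} below, the projection of $\bar z$ onto $L^2_a(G)$ is $z^2$. Hence $H_{0,n}=0$ for all $n\ge3$. So the second row cannot be dropped from Theorem~\ref{thm1}, nor the cubic data from Theorem~\ref{thm2}.

\section{Grunsky coefficients and commuting branches}

The two branches of a hyperbola $Q_{b,\omega}=0$ are turned into rotations by the map $J$. We now show that nothing of this kind happens for the boundary of a bounded set.

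\begin{proposition}\label{parabolic}
Let $G\subset\mathbb C$ be a non-empty bounded open set, symmetric about the real axis, which has an admissible polynomial. Then some composition
$$
W=S_{i_1}\circ\dots\circ S_{i_r}
$$
of the branches \eqref{branches} has multiplier $1$ and is not the identity.
\end{proposition}

\begin{proof}
By symmetry, $X$ is invariant under $(z,w)\mapsto(w,z)$ and under $(z,w)\mapsto(\bar z,\bar w)$. So the set of branches is closed under inversion and under conjugation of coefficients, and their compositions form a group $\mathcal G$. Suppose the proposition fails. Then the multiplier maps $\mathcal G$ isomorphically onto the group $\Lambda$ generated by $c_1,\dots,c_m$. Let $q$ be the order of the torsion subgroup of $\Lambda$.

\emph{Step 1: linearization.} There is a formal series $\psi(t)=t+\psi_0+\psi_{-1}t^{-1}+\cdots$ with real coefficients such that
\begin{equation}\label{lin}
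S_i(\psi(t))=\psi(c_it),\qquad i=1,\dots,m .
\end{equation}
If $\Lambda$ is finite, take for $\psi^{-1}$ the average over $\gamma\in\mathcal G$ of $\gamma$ divided by its multiplier. If $\Lambda$ is infinite, some $c_i$ is not a root of unity. For this $i$, equation \eqref{lin} determines the coefficients of $\psi$ recursively and uniquely. Every series commuting with $t\mapsto c_it$ is linear, and $\mathcal G$ is abelian, so $\psi$ linearizes all of $\mathcal G$. The series with conjugate coefficients does so as well, and hence equals $\psi$.

Let $F$ be the $q$-th Faber polynomial of $\psi$, that is, the real polynomial with
\begin{equation}\label{faber}
F(\psi(t))=t^q+q\sum_{k\ge1}b_{q,k}\,t^{-k}.
\end{equation}
The numbers $b_{q,k}$ form one row of Grunsky coefficients of $\psi$.

\emph{Step 2: powers of the multipliers.} Call a finite multiset $E\subset\Lambda$ \emph{algebraic} if
$$
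\prod_{c\in E}\bigl(w-\psi(ct)\bigr)=P_E(\psi(t),w)
$$
for some $P_E\in\mathbb C[z,w]$. The set $\{c_1,\dots,c_m\}$ is algebraic by \eqref{branches} and \eqref{lin}. If $E$ and $E'$ are algebraic, so is the multiset of products $EE'$, because $\prod_{c\in E}P_{E'}(\psi(ct),w)$ is symmetric in the roots of $P_E$. The elements of an algebraic multiset that have a given multiplicity form an algebraic set, by the square-free decomposition of $P_E$ over $\mathbb C(z)$ and Gauss's lemma.

We now borrow Schur's multiplier argument from the theory of permutation groups \cite[\S23]{Wi}. Let $E$ be an algebraic set, and let $\ell$ be a prime not dividing $q$. Then $c\mapsto c^\ell$ is injective on $\Lambda$, and in the group ring $\mathbb Z[\Lambda]$ we have
$$
\Bigl(\sum_{c\in E}[c]\Bigr)^\ell\equiv\sum_{c\in E}[c^\ell]\pmod\ell .
$$
So $\{c^\ell:c\in E\}$ consists of the elements of the $\ell$-fold product $E\cdots E$ whose multiplicity is not divisible by $\ell$. It is therefore algebraic. By iteration, $\{c_1^\ell,\dots,c_m^\ell\}$ is algebraic for every $\ell\ge1$ coprime to $q$.

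\emph{Step 3: the Grunsky coefficients.} For algebraic $E$, the series
$$
\sum_{c\in E}F(\psi(ct))-\Bigl(\sum_{c\in E}c^q\Bigr)F(\psi(t))
$$
is a polynomial in $\psi(t)$. By \eqref{faber} it contains only negative powers of $t$, so it vanishes. Thus $b_{q,k}\ne0$ implies, on taking $\ell=1+qj$,
\begin{equation}\label{sums}
\sum_{i=1}^m c_i^{\,q}\,\bigl(c_i^{\,q^2}\bigr)^j=\sum_{i=1}^m c_i^{-k}\,\bigl(c_i^{-kq}\bigr)^j,\qquad j=0,1,2,\dots
\end{equation}

Suppose first that $\Lambda$ is finite. Then $c_i^q=1$, and \eqref{sums} for $j=0$ forces $c_i^{-k}=1$ for all $i$. Hence $F(S_i(z))=F(z)$ for all $i$.

Suppose next that $\Lambda$ is infinite. If $c_i^{q^2}=c_l^{q^2}$, then $c_i/c_l$ is a torsion element, so $c_i^q=c_l^q$. Thus no terms cancel on the left of \eqref{sums}. Geometric sequences with distinct ratios are linearly independent. Hence for every $i$ there is an $l$ with $c_i^{q^2}=c_l^{-kq}$. The quotient of $\Lambda$ by its torsion is a lattice; let $\|c\|$ be the Euclidean length of the class of $c$ in some basis. Then
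$$
q\,\|c_i\|=k\,\|c_l\| .
$$
Choosing $i$ with the largest $\|c_i\|$ gives $k\ge q$. Choosing $i$ with the smallest non-zero $\|c_i\|$ gives $k\le q$. So $F(\psi(t))=t^q+bt^{-q}$ for some real $b$.

\emph{Step 4: conclusion.} In both cases (with $b=0$ in the first, and by \eqref{jouk} in the second),
$$
Q_{b,\omega_i}\bigl(F(z),F(S_i(z))\bigr)=0,\qquad\omega_i=c_i^q .
$$
Hence $\prod_iQ_{b,\omega_i}(F(z),F(w))$ vanishes on $X$. Since $F$ is real, all but finitely many points of $F(\Gamma)$ lie on the curves $Q_{b,\omega_i}(\zeta,\bar\zeta)=0$. But $F(\Gamma)$ contains the boundary of the bounded open set $F(G)$. This contradicts Lemma~\ref{confocal}.
\end{proof}

\section{Jacobi polynomials and cancellation at infinity}

Fix an integer $g\ge1$ and numbers $\alpha,\beta\ge0$, with $\alpha=\beta$ if $g$ is odd. For $j=0,g,2g,\dots$ define a binary form $Z_j$ of degree $j$ by
\begin{equation}\label{Z}
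Z_j(re^{i\theta},re^{-i\theta})=r^jP^{(\alpha,\beta)}_{j/g}(\cos g\theta),
\end{equation}
where $P_n^{(\alpha,\beta)}$ is the Jacobi polynomial. It is a polynomial in $zw$ and $z^g+w^g$. The zeros of Jacobi polynomials are simple and lie in $(-1,1)$. So $Z_j$ is, up to a constant, a product of $j$ distinct factors $w-cz$ with $|c|=1$ and $c^g\ne1$. These forms will be the invariant harmonic polynomials in the proof of Theorem~\ref{thm3}.

\begin{proposition}\label{degree}
Let $S_1,\dots,S_m$ be germs whose multipliers satisfy $|c_i|=1$ and $c_i^g\ne1$. Suppose that $W=S_{i_1}\circ\dots\circ S_{i_r}$ has multiplier $1$ and is not the identity. Then there is a constant $C$ with the following property. If $h$ is a linear combination of the $Z_j$, $n\ge0$, and
$$
h(z,S_i(z))=\mathcal O(z^n),\qquad z\to\infty,\quad i=1,\dots,m,
$$
then $\deg h\le n+C$.
\end{proposition}

Put $Y_j(s)=Z_j(1,s)$ and $s_i(z)=S_i(z)/z$, so that $Z_j(z,S_i(z))=z^jY_j(s_i(z))$. We need two classical facts.

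\smallskip
(J1) \emph{Fix $i$, $p\ge0$ and a multiple $l\ge0$ of $g$. For all large $N$ with $Y_N(c_i)=0$ we have $Y_{N-g}(c_i)\ne0$, and $Y^{(p)}_{N-l}(c_i)/Y_{N-g}(c_i)$ is the value at $N$ of a fixed rational function.}

Indeed, consecutive Jacobi polynomials have no common zero. The three-term recurrence, and the formula expressing $(1-x^2)P_n'$ through $P_n$ and $P_{n-1}$, have coefficients rational in $n$ \cite[\S4.5]{Sz}. They express $Y_{N-l}^{(p)}(c_i)$ as a combination of $Y_N(c_i)$ and $Y_{N-g}(c_i)$ with coefficients rational in $N$.

\smallskip
(J2) \emph{On an arc of the unit circle around $c_i$ there is a uniform asymptotic expansion}
\begin{equation}\label{darboux}
Y_j(s)\sim\sum_{p\ge0}j^{-p-1/2}\bigl(A_{i,p}(s)+s^jB_{i,p}(s)\bigr),\qquad j\to\infty,
\end{equation}
\emph{with $A_{i,p}$, $B_{i,p}$ analytic at $c_i$ and $A_{i,0}(c_i)B_{i,0}(c_i)\ne0$. It may be differentiated any number of times.}

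This is Darboux's formula with its complete expansion \cite[Theorems~8.21.8 and~8.21.9]{Sz}. To justify differentiation, note that the remainder after $p$ terms is $\mathcal O(j^{-p})$. By Bernstein's inequality, its derivative of order $2k$ along the arc is $\mathcal O(j^{2k+\alpha+\beta})$. By the Landau--Kolmogorov inequality, its derivative of order $k$ is then $\mathcal O(j^{k+(\alpha+\beta-p)/2})$, and $p$ is arbitrary.

\smallskip
We now treat the degree as an indeterminate $\nu$. Let $\mathbb K=\mathbb C((1/\nu))$ be the field of formal Laurent series in $1/\nu$, and let $M$ be the space of formal series
$$
a=\sum_{l\ge0}a_lz^{\nu-l},\qquad a_l\in\mathbb K .
$$
For a germ $\chi$ with multiplier $c$ put
$$
\chi^{[\nu]}=z^\nu\exp\Bigl(\nu\log\frac{\chi(z)}{cz}\Bigr)\in M ,
$$
where the logarithm vanishes at infinity. The coefficients of $\chi^{[\nu]}$ are polynomials in $\nu$. Guided by \eqref{darboux}, define $\mathbb K$-linear operators on $M$, term by term, by
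\begin{align*}
\mathcal A_iz^{\nu-l}&=\sum_{p\ge0}\nu^{-p}\Bigl(1-\frac l\nu\Bigr)^{-p-1/2}A_{i,p}(s_i(z))\,z^{\nu-l},\\
\mathcal B_iz^{\nu-l}&=\sum_{p\ge0}\nu^{-p}\Bigl(1-\frac l\nu\Bigr)^{-p-1/2}B_{i,p}(s_i(z))\,S_i^{[\nu]}S_i(z)^{-l}.
\end{align*}
Both are triangular with non-zero diagonal, and hence invertible. Set
$$
\mathcal S_i=-\mathcal A_i^{-1}\mathcal B_i,\qquad \mathcal W=\mathcal S_{i_r}\cdots\mathcal S_{i_1}.
$$

\begin{lemma}\label{formal}
There are $L\ge0$ and $e\in\mathbb K\setminus\{0\}$ such that, for every $a\in M$ with $a_0=1$,
$$
\mathcal Wa-a=e\,z^{\nu-L}+\text{lower powers of }z .
$$
\end{lemma}

\begin{proof}
We first show that $\mathcal Wz^\nu\ne z^\nu$. Let $\mathcal R=\mathbb C[[1/\nu,1/z]]$, with maximal ideal $\mathfrak m$, and put $M_\chi=\chi^{[\nu]}\mathcal R\subset M$ for each germ $\chi$. The operator $\mathcal E=\nu^{-1}z\partial_z-1$ multiplies $z^{\nu-l}$ by $-l/\nu$. Hence
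\begin{align*}
\mathcal A_i&=\sum_{p,k\ge0}\binom{-p-1/2}{k}\nu^{-p}A_{i,p}(s_i(z))\,\mathcal E^k,\\
\mathcal B_i&=\sum_{p,k\ge0}\binom{-p-1/2}{k}\nu^{-p}B_{i,p}(s_i(z))\,\mathcal C_i\,\mathcal E^k,
\end{align*}
where $\mathcal C_i(z^\nu v(z))=S_i^{[\nu]}v(S_i(z))$. Applied to any element of $M$, these series converge coefficientwise in the $1/\nu$-adic topology.

For $v\in\mathcal R$ we have
$$
\mathcal E(\chi^{[\nu]}v)=\chi^{[\nu]}\Bigl[\Bigl(\frac{z\chi'}{\chi}-1\Bigr)v+\frac z\nu\,\partial_zv\Bigr],
\qquad
\mathcal C_i(\chi^{[\nu]}v)=(\chi\circ S_i)^{[\nu]}\,(v\circ S_i).
$$
Thus $\mathcal E$ maps $\chi^{[\nu]}\mathfrak m^k$ into $\chi^{[\nu]}\mathfrak m^{k+1}$. On $M_\chi$ the two series therefore converge $\mathfrak m$-adically, which implies coefficientwise convergence to the same sums. It follows that $\mathcal B_iM_\chi\subset M_{\chi\circ S_i}$. It also follows that $\mathcal A_i$ acts on $M_\chi$ as the non-zero constant $A_{i,0}(c_i)$ plus an operator raising the $\mathfrak m$-adic order. By a Neumann series, $\mathcal A_iM_\chi=M_\chi$. Consequently
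$$
\mathcal S_iM_\chi\subset M_{\chi\circ S_i},\qquad\text{and so}\qquad \mathcal Wz^\nu\in M_W .
$$
Write $W(z)/z=1+bz^{-k}+\cdots$ with $b\ne0$. The series $z^\nu/W^{[\nu]}=1-b\nu z^{-k}+\cdots$ contains a positive power of $\nu$, so $z^\nu\notin M_W$. Therefore
\begin{equation}\label{lead}
\mathcal Wz^\nu-z^\nu=e\,z^{\nu-L}+\cdots
\end{equation}
for some $L\ge0$ and $e\ne0$.

Next let $\sigma$ be the substitution of $\nu-1$ for $\nu$, that is, $\sigma a=\sum_la_l(\nu-1)z^{\nu-l-1}$. Comparing both sides on $z^{\nu-l}$ gives
$$
\mathcal A_i\sigma=\Bigl(1-\frac1\nu\Bigr)^{-1/2}\sigma\mathcal A_i,\qquad
\mathcal B_i\sigma=c_i^{-1}\Bigl(1-\frac1\nu\Bigr)^{-1/2}\sigma\mathcal B_i .
$$
Hence $\mathcal S_i\sigma=c_i^{-1}\sigma\mathcal S_i$. Since $c_{i_1}\cdots c_{i_r}=1$, the operator $\mathcal W$ commutes with $\sigma$. By \eqref{lead}, the series $(\mathcal W-1)z^{\nu-l}$ starts at the power $z^{\nu-l-L}$. The lemma follows by linearity.
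\end{proof}

\begin{proof}[Proof of Proposition~\ref{degree}]
Take $L$ from Lemma~\ref{formal}. Let $\mathcal N$ be the set of those $N$ for which there is a combination $h=\sum_la_lZ_{N-l}$, with $a_0=1$ and $l$ running over multiples of $g$, such that
\begin{equation}\label{cancel}
h(z,S_i(z))=\mathcal O(z^{N-L-1}),\qquad i=1,\dots,m .
\end{equation}
It suffices to show that $\mathcal N$ is finite. Suppose it is not.

For $N\geq L$, condition \eqref{cancel} is the linear system
\begin{equation}\label{system}
\sum_{l\le k}a_l\,[z^{l-k}]\,Y_{N-l}(s_i(z))=0,\qquad0\le k\le L,\quad 1\le i\le m,
\end{equation}
where $[z^{l-k}]$ extracts a Laurent coefficient at infinity. Each such coefficient is a fixed linear combination of the numbers $Y_{N-l}^{(p)}(c_i)$, $p\le L$. The equations with $k=0$ say that $Y_N(c_i)=0$.

Divide the equations with index $i$ by $Y_{N-g}(c_i)$. By (J1), for large $N\in\mathcal N$ we obtain the value at $\nu=N$ of one fixed linear system over $\mathbb C(\nu)$ in the unknowns $a_l$, $0<l\le L$. The ranks of its matrix and of its augmented matrix drop at only finitely many values of $\nu$. Since it is solvable at infinitely many values, it is solvable over $\mathbb C(\nu)$. So there are \emph{rational functions} $a_l(\nu)$, with $a_0=1$, whose values solve \eqref{system} for all large $N\in\mathcal N$. Put
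$$
a=\sum_{l\le L}a_l(\nu)z^{\nu-l}\in M .
$$

The numbers $a_l(N)$ grow at most polynomially, so we may multiply \eqref{system} by $N^{1/2}$ and insert (J2). Let $x_{i,k},y_{i,k}\in\mathbb K$ be the coefficients of $z^{\nu-k}$ in $\mathcal A_ia$ and $\mathcal B_ia$. We obtain, to all orders in $1/N$,
$$
x_{i,k}(N)+c_i^N\,y_{i,k}(N)\sim0,\qquad N\to\infty,\quad N\in\mathcal N,\quad 0\le k\le L.
$$
Since $y_{i,0}\ne0$, the case $k=0$ shows that $c_i^N$ has, along $\mathcal N$, the asymptotic expansion $\epsilon_i=-x_{i,0}/y_{i,0}\in\mathbb K$. Asymptotic expansions along an infinite sequence are unique. Hence $x_{i,k}+\epsilon_iy_{i,k}=0$ for $k\le L$. For the same reason $\epsilon_{i_1}\cdots\epsilon_{i_r}=1$, because $(c_{i_1}\cdots c_{i_r})^N=1$.

Thus $\epsilon_i\mathcal S_ia$ and $a$ agree in the powers $z^\nu,\dots,z^{\nu-L}$, for every $i$. The operators $\mathcal S_i$ are triangular and $\mathbb K$-linear, so $\mathcal Wa$ and $a$ agree in these powers too. This contradicts Lemma~\ref{formal}.
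\end{proof}

\section{Proofs of the main theorems}

We use the following observation twice. Let $D\subset\mathbb R^d$ be a bounded domain, and let $h$ be a real harmonic polynomial equal to $|x|^2$ on $\partial D$. Then $u=h-|x|^2$ is strictly superharmonic, so it is positive in $D$, and $D$ is a component of $\{u>0\}$. If $\deg h\le2$, then $u$ is a quadratic polynomial with a local maximum in $D$. Its quadratic part is negative semi-definite, and even definite because $D$ is bounded. Thus
\begin{equation}\label{quadratic}
\deg h\le2\quad\Longrightarrow\quad D\text{ is an ellipsoid.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Choose polynomials $f_k$ with $f_k'=\partial h_k/\partial z$. Then $h_k(z)=f_k(z)+v_k(\bar z)$, where $v_k$ is holomorphic in $G^*=\{\bar z:z\in G\}$ and continuous on its closure. As $h_1$ is real, we can choose the constant term of $f_1$ so that $v_1(w)=\overline{f_1(\bar w)}$. By \eqref{quadratic}, it suffices to rule out $N=\deg f_1\ge3$. Assume $N\ge3$ and put
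$$
U(z,w)=f_1(z)+v_1(w)-zw,\qquad V(z,w)=z^2w-f_2(z).
$$
The leading form of $U$ is $az^N+\bar aw^N$ with $a\neq0$, so $U$ is admissible. Let $X$, $m$ and $S_i$ be as in \S2, and let $\mathcal X$ be the normalization of $X$. Each component of $\mathcal X$ is a compact Riemann surface with punctures, one for each of its branches. Both $z$ and $w$ have a pole at every puncture.

\emph{Step 1: a covering of degree at most two.} The polynomials $U$ and $\partial U/\partial z$ have coprime leading forms, and hence finitely many common zeros. Near any other point of $\widehat\Gamma$, the curve $U=0$ is a graph $z=T(w)$. Since $G$ is a component of $\{U(z,\bar z)>0\}$, it is locally one side of the analytic arc $z=T(\bar z)$. In particular the graph lies in $X$. The functions $V(T(w),w)$ and $v_2(w)$ agree on the conjugate arc. By boundary uniqueness,
\begin{equation}\label{section}
V(T(w),w)=v_2(w)\qquad\text{for $w\in G^*$ near that arc.}
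\end{equation}

Every component of $X$ contains such a graph. Its image under the proper map $\pi=(V,w)$ is an irreducible algebraic curve. By \eqref{section} and the connectedness of $G^*$, this image contains the whole graph of $v_2$. So all components of $X$ have the same image. Let $\mathcal Y$ be its normalization, and let $\delta$ be the degree of the branched covering $\pi:\mathcal X\to\mathcal Y$.

For large $w$, the points of $X$ above $w$ are $(S_i^{-1}(w),w)$. Hence there are $\delta$ indices $i$ for which $V(S_i^{-1}(w),w)$ is one and the same function, meromorphic at infinity. With this function in the role of $v_2$, the corresponding branches satisfy \eqref{sep}. Lemma~\ref{three} gives $\delta\le2$.

We shall use the following consequence of \eqref{section}.
\begin{itemize}
\item[$(*)$] If $\Theta$ is holomorphic on $\mathcal X$ and constant on the fibres of $\pi$, then there is a bounded antiholomorphic function in $G$ with boundary value $\Theta(z,\bar z)$ at all but finitely many $z\in\Gamma$.
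\end{itemize}
Indeed, $\Theta$ descends to $\mathcal Y$, and we compose it with the lift to $\mathcal Y$ of $z\mapsto(v_2(\bar z),\bar z)$. Recall also that a bounded harmonic function in $G$ vanishes if it tends to zero at all but finitely many boundary points.

If $\delta=1$, then $(*)$ applies to $\Theta=z$ and shows that $z$ is antiholomorphic in $G$, which is absurd. So $\delta=2$, and $\mathcal X$ has one or two components. Let $\iota$ be the covering involution. It preserves $w$, and it exchanges the components if there are two. The map $\rho$ lifts to an antiholomorphic involution of $\mathcal X$ preserving each component. Put
$$
\iota'=\rho\circ\iota\circ\rho,\qquad R=\iota'\circ\iota .
$$
The automorphism $R$ preserves each component. It has the same order on each, since $\iota\circ R\circ\iota=R^{-1}$.

\emph{Step 2: $R$ cannot have finite order.} Otherwise $\iota$ and $\iota'$ generate a finite group. Let $\Theta$ be the product of the functions $z\circ\gamma$ over all $\gamma$ in this group. It has a pole at every puncture, so it is constant on no component. Both $\Theta$ and $\overline{\Theta\circ\rho}$ are holomorphic and invariant under $\iota$. By $(*)$, there are bounded antiholomorphic functions $\theta_1,\theta_2$ in $G$ with boundary values $\Theta(z,\bar z)$ and $\overline{\Theta(z,\bar z)}$ off a finite set. Then $\theta_1=\overline{\theta_2}$ in $G$, so $\theta_1$ is constant. Thus $\Theta$ is constant on an arc, a contradiction.

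\emph{Step 3: $R$ cannot have infinite order.} A compact Riemann surface with finitely many punctures, and at least one, has a finite automorphism group unless it is $\mathbb C$ or $\mathbb C\setminus\{0\}$. So if $R$ has infinite order, each component of $X$ has degree at most two. By \eqref{m3} there are two components. As $\iota$ exchanges them, both have degree two, and their real loci are hyperbolas.

After a rigid motion, a hyperbola is parametrized by $(z,w)=(J(\tau),J(\omega\tau))$, see \eqref{jouk}. This shows that the critical values of $w$ on any hyperbola are the complex conjugates of its foci. Since $\iota$ preserves $w$, our two hyperbolas are confocal. This contradicts Lemma~\ref{confocal} and completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
After a linear change of variable, the Bergman polynomials of an ellipse are multiples of monomials or of Chebyshev polynomials of the second kind, see \cite[\S2.1]{BS}. So (a) implies (b), and clearly (b) implies (c).

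Assume (c), and let $\Pi$ be the orthogonal projection of $L^2(G)$ onto $L^2_a(G)$. For large $n$ we have $\langle p_n,\bar z\rangle=\langle p_n,|z|^2\rangle=0$. Since the $p_n$ form a basis of $L^2_a(G)$, both $\Pi(\bar z)$ and $\Pi(|z|^2)$ are polynomials.

For $k=1,2$, let $u_k\in W_0^{1,2}(G)$ be the function for which $h_k=z^k\bar z-u_k$ is harmonic. A bounded simply connected domain is regular for the Dirichlet problem, so $h_k$ is continuous on $\overline G$ and equals $z^k\bar z$ on $\Gamma$ \cite[Chapters~6 and~9]{HKM}. Integration by parts shows that $\partial u/\partial z$ is orthogonal to $L^2_a(G)$ for $u\in C_c^\infty(G)$, and hence for $u=u_k$. Therefore
\begin{equation}\label{proj}
\frac{\partial h_k}{\partial z}=\Pi(kz^{k-1}\bar z).
\end{equation}
These are polynomials, and Theorem~\ref{thm2} gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
\emph{Step 1: reduction to the plane.} The orbits of $K$ on the unit sphere form an isoparametric family. By M\"unzner's theorem (\cite{Mu}, see also \cite[Chapter~3]{CR}), they are the level sets on the sphere of a real homogeneous polynomial $\Phi$, of some degree $g$, such that
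$$
|\nabla\Phi|^2=g^2|x|^{2g-2},\qquad\Delta\Phi=\tfrac12g^2(m_2-m_1)|x|^{g-2}.
$$
Here $m_1,m_2$ are positive integers, equal if $g$ is odd, with $g(m_1+m_2)=2(d-2)$, and $\Phi$ maps the sphere onto $[-1,1]$. For domains of revolution no theorem is needed: $\Phi=x_1$, $g=1$ and $m_1=m_2=d-2$.

Put $\alpha=(m_1-1)/2$ and $\beta=(m_2-1)/2$. On functions of $r=|x|$ and $t=\Phi/r^g$,
$$
\Delta=\partial_r^2+\frac{d-1}r\,\partial_r+\frac{g^2}{r^2}\Bigl((1-t^2)\partial_t^2+\bigl(\beta-\alpha-(\alpha+\beta+2)t\bigr)\partial_t\Bigr).
$$
By Jacobi's differential equation, the polynomials $r^{gn}P_n^{(\alpha,\beta)}(t)$ are harmonic. On the sphere, their span is dense in the invariant continuous functions. Since spherical harmonics of different degrees are orthogonal, they span all $K$-invariant harmonic polynomials.

The maps $\varpi(x)=(|x|^2,\Phi(x))$ on $\mathbb R^d$ and $\varpi_0(z)=(|z|^2,\operatorname{Re}z^g)$ on $\mathbb C$ are proper and have the same image. The fibres of $\varpi$ are the orbits of $K$. Hence
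$$
G=\varpi_0^{-1}(\varpi(D))
$$
is a non-empty bounded open set, symmetric about the real axis, whose boundary $\Gamma$ satisfies $\varpi_0(\Gamma)\subset\varpi(\partial D)$. For a domain of revolution, $G$ is the meridian section.

Let $\mathcal I=\mathbb C[zw,\,z^g+w^g]$. By hypothesis, every polynomial in $|x|^2$ and $\Phi$ agrees on $\partial D$ with a harmonic polynomial. Averaging over $K$, we may take the latter invariant. In the notation \eqref{Z} this says:
\begin{equation}\label{reduced}
\text{each $p\in\mathcal I$ agrees on $\widehat\Gamma$ with a linear combination $h_p$ of the $Z_j$.}
\end{equation}

\emph{Step 2: the degree bound.} Suppose that $D$ is not an ellipsoid. By \eqref{quadratic}, the solution $h_{zw}$ for the data $|x|^2$ has degree $N\ge3$. The leading form of $U=h_{zw}-zw$ is then a multiple of $Z_N$. So $U$ is admissible for $G$, and the multipliers of the branches $S_1,\dots,S_m$ of the associated curve $X$ satisfy $c_i^g\ne1$. Proposition~\ref{parabolic} supplies the composition $W$ required in Proposition~\ref{degree}.

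By \eqref{reduced}, we have $h_p=p$ on all of $X$, so $h_p(z,S_i(z))=\mathcal O(z^{\deg p})$ for each $i$. Proposition~\ref{degree} now gives
\begin{equation}\label{bound}
\deg h_p\le\deg p+C,\qquad p\in\mathcal I .
\end{equation}

\emph{Step 3: counting dimensions.} We finish with a count of the kind used in \cite{LR}. Every polynomial in $z,w$ of degree at most $n$ is a combination of the $2g$ monomials
$$
1,\ z,\dots,z^g,\ w,\dots,w^{g-1}
$$
with coefficients in $\mathcal I$ of degree at most $n$. This follows by induction on the degree, removing factors $zw$ and using $z^g+w^g$ to lower pure powers. By \eqref{bound}, the restrictions to $X$ of these coefficients lie in a space of dimension at most $(n+C)/g+1$. So the polynomials of degree at most $n$ span on $X$ a space of dimension at most $2n+\mathcal O(1)$.

On the other hand, $X$ is defined by the square-free polynomial $P$ of degree $m$. For $n\ge m$ this dimension therefore equals
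$$
\binom{n+2}2-\binom{n-m+2}2=mn+\mathcal O(1).
$$
Hence $m\le2$, which contradicts \eqref{m3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} B. Beckermann and N. Stylianopoulos, Bergman orthogonal polynomials and the Grunsky matrix, \emph{Constr. Approx.} 47 (2018), 211--235.

\bibitem{BR} J. Bourgain and Z. Rudnick, On the nodal sets of toral eigenfunctions, \emph{Invent. Math.} 185 (2011), 199--237.

\bibitem{CR} T. E. Cecil and P. J. Ryan, \emph{Geometry of Hypersurfaces}, Springer, 2015.

\bibitem{CS} M. Chamberland and D. Siegel, Polynomial solutions to Dirichlet problems, \emph{Proc. Amer. Math. Soc.} 129 (2001), 211--217.

\bibitem{Ga} D. Gaier, \emph{Lectures on Complex Approximation}, Birkh\"auser, 1987.

\bibitem{HS} L. J. Hansen and H. S. Shapiro, Functional equations and harmonic extensions, \emph{Complex Variables} 24 (1994), 121--129.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.

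\bibitem{KL} D. Khavinson and E. Lundberg, A tale of ellipsoids in potential theory, \emph{Notices Amer. Math. Soc.} 61 (2014), 148--156.

\bibitem{KS} D. Khavinson and H. S. Shapiro, Dirichlet's problem when the data is an entire function, \emph{Bull. London Math. Soc.} 24 (1992), 456--468.

\bibitem{KSt} D. Khavinson and N. Stylianopoulos, Recurrence relations for orthogonal polynomials and algebraicity of solutions of the Dirichlet problem, in \emph{Around the Research of Vladimir Maz'ya II}, Springer, 2010, 219--228.

\bibitem{Lu} E. Lundberg, Dirichlet's problem and complex lightning bolts, \emph{Comput. Methods Funct. Theory} 9 (2009), 111--125.

\bibitem{LR} E. Lundberg and H. Render, The Khavinson--Shapiro conjecture and polynomial decompositions, \emph{J. Math. Anal. Appl.} 376 (2011), 506--513.

\bibitem{Mu} H. F. M\"unzner, Isoparametrische Hyperfl\"achen in Sph\"aren, \emph{Math. Ann.} 251 (1980), 57--71.

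\bibitem{PS} M. Putinar and N. Stylianopoulos, Finite-term relations for planar orthogonal polynomials, \emph{Complex Anal. Oper. Theory} 1 (2007), 447--456.

\bibitem{Re1} H. Render, Real Bargmann spaces, Fischer decompositions, and sets of uniqueness for polyharmonic functions, \emph{Duke Math. J.} 142 (2008), 313--352.

\bibitem{Re2} H. Render, The Khavinson--Shapiro conjecture for domains with a boundary consisting of algebraic hypersurfaces, arXiv:1511.01747.

\bibitem{SZ} F. Shao and W. Zhan, Proof of the planar Khavinson--Shapiro conjecture, arXiv:2608.29909.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{Ti} A. Tikaradze, On the Dirichlet problem in the plane with polynomial data, arXiv:2104.02007.

\bibitem{Wi} H. Wielandt, \emph{Finite Permutation Groups}, Academic Press, 1964.

\end{thebibliography}
\end{document}
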